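\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Fredholm theory inside essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A40, 47A53, 47A55, 58J30}
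\keywords{Spectral flow, Fredholm pair of projections, wave operators, limiting absorption principle, singular spectral shift function}

\begin{abstract}
Scattering theory and the theory of spectral flow inside essential spectrum usually start from a trace class condition or from the limiting absorption principle. We show that both can start from a Fredholm condition on the spectral projections $E_\lambda(H)=\chi_{(-\infty,\lambda)}(H)$.

{\bf Theorem.} Let $H_0$ be self-adjoint, let $V\geq0$ be bounded and let $H_1=H_0+V$. If $E_\lambda(H_0)$ and $E_\lambda(H_1)$ form a Fredholm pair for all $\lambda$ in a Borel set $\Lambda$, then the wave operators on $\Lambda$ exist and are complete.

This is false without the sign condition. We also prove that, for a.e.\ $\lambda$, the limiting absorption principle is equivalent to a local Fredholm condition. Under that condition, and for perturbations of any sign, Phillips' definition of spectral flow applies inside essential spectrum and gives the singular spectral shift function. Finally, for bounded $V\geq0$ this function takes values in $\{0,1,\dots,\infty\}$ with no further assumption.
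\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the link between three notions: the index of a pair of spectral projections, the singular spectral shift function, and the wave operators. We review them before stating the results. Hilbert spaces are separable, $E_\Delta(H)$ is the spectral measure of $H$, and $E_\lambda(H)=E_{(-\infty,\lambda)}(H)$.

\subsection{Spectral flow}
Two orthogonal projections form a \emph{Fredholm pair} if the essential norm $\|P-P'\|_\ess$ is less than $1$. The index of the pair is \cite{ASS}
$$\ind(P,P')=\dim(\ran P\cap\ker P')-\dim(\ker P\cap\ran P').$$
Phillips \cite{Ph} expressed the spectral flow of Atiyah, Patodi and Singer along a path $H_r$, $0\le r\le 1$, as
\begin{equation}\label{sf}
\sfl(\lambda)=\sum_k\ind\big(E_\lambda(H_{t_{k-1}}),E_\lambda(H_{t_k})\big),
\end{equation}
where $\{t_k\}$ is a fine partition of $[0,1]$ and $\lambda$ lies outside the essential spectra. What this formula needs is continuity of the projections modulo compact operators. We shall say that \emph{the spectral flow through $\lambda$ exists} if $r\mapsto E_\lambda(H_r)$ is uniformly continuous in the essential norm outside a finite subset of $(0,1)$. It is then defined by (\ref{sf}), with partitions avoiding that subset.

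\subsection{Singular spectral shift function}
Let $H_r=H_0+rV$, with $V$ of trace class. Azamov \cite{Az1} introduced the density $\xi^{(s)}$ of the measure
\begin{equation}\label{xis}
\Delta\mapsto\int_0^1\Tr\big(E^{(s)}_\Delta(H_r)\,V\,E^{(s)}_\Delta(H_r)\big)\,dr,
\end{equation}
where $E^{(s)}$ is the singular part of the spectral measure, and proved that $\xi^{(s)}$ is integer-valued. With $E$ in place of $E^{(s)}$ this is the Birman--Solomyak formula for the spectral shift function $\xi$. In \cite{Az2} he developed the view of $\xi^{(s)}$ as spectral flow inside essential spectrum, expressing it through resonance indices and signatures. Azamov and Daniels \cite{AD} treated relatively trace class perturbations.

The theory of \cite{Az2} takes the limiting absorption principle as a postulate. One writes $V=F^*JF$ and assumes that $F(H_r-\lambda-iy)^{-1}F^*$ is compact and converges in norm as $y\to0^+$. The integer which results is not identified there with a Fredholm index when $\lambda$ is in the essential spectrum.

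\subsection{Scattering theory}
The \emph{wave operators on a Borel set $\Lambda$} are the strong limits of $e^{itH_1}e^{-itH_0}E^{(a)}_\Lambda(H_0)$ as $t\to\pm\infty$, where $E^{(a)}$ is the absolutely continuous part of $E$. They are \emph{complete} if their range is $\ran E^{(a)}_\Lambda(H_1)$. The classical sufficient conditions are of trace class type or of smooth type; see \cite{BE,Ya}.

Under hypotheses of smooth type, Pushnitski \cite{Pu1,Pu2} and Pushnitski and Yafaev \cite{PY} described the essential spectrum of $E_\lambda(H_0)-E_\lambda(H_1)$, and the index of the pair, in terms of scattering data. Norm estimates are given in \cite{FP}. For random operators in the localized regime the index was identified with $\xi(\lambda)$ in \cite{DGM}. These results pass from estimates of resolvents to properties of projections. Our main concern is the opposite direction.

\subsection{Main results}

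\begin{thm}\label{T:wave}
Let $H_0$ be self-adjoint, let $V\geq0$ be bounded and let $H_1=H_0+V$. Suppose that
$$\|E_\lambda(H_0)-E_\lambda(H_1)\|_\ess<1$$
for a.e.\ $\lambda$ in a Borel set $\Lambda$. Then the wave operators on $\Lambda$ exist and are complete. In particular, the absolutely continuous parts of $H_0$ and $H_1$ on $\Lambda$ are unitarily equivalent.
\end{thm}

No compactness of $V$ is assumed. The sign condition cannot be omitted. Indeed, by Andersen's theorem \cite{An}, for any two continuous nests of projections $P_\lambda,P'_\lambda$, $0\le\lambda\le1$, there is a unitary $U$ such that all $UP_\lambda U^*-P_\lambda'$ are compact and uniformly small. Hence there are a purely absolutely continuous $H_0$ and a purely singular continuous $H_1$, both with spectrum $[0,1]$, for which every $E_\lambda(H_0)-E_\lambda(H_1)$ is compact.

To treat perturbations of both signs we fix a bounded operator $F\colon\cH\to\cK$, called the rigging.

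\begin{defn}
A self-adjoint operator $H$ on $\cH$ is \emph{$F$-Fredholm at $\lambda$} if, for some $\varepsilon>0$, the projections $E_\lambda(H-\varepsilon F^*F)$ and $E_\lambda(H+\varepsilon F^*F)$ form a Fredholm pair.
\end{defn}

For $F=1$ this says exactly that $H-\lambda$ is a Fredholm operator. For general $F$ it turns out to be the limiting absorption principle.

\begin{thm}\label{T:LAP}
Let $H$ be self-adjoint and $T_z=F(H-z)^{-1}F^*$.

{\rm(i)} For every $\lambda\in\R$, one has $\sup_{y>0}\|T_{\lambda+iy}\|<\infty$ if and only if
$\|E_\lambda(H-\varepsilon F^*F)-E_\lambda(H+\varepsilon F^*F)\|<1$ for some $\varepsilon>0$.

{\rm(ii)} For a.e.\ $\lambda\in\R$, the strong limit $T_{\lambda+i0}$ exists if and only if $H$ is $F$-Fredholm at $\lambda$.
\end{thm}

The next result is the index theorem for spectral flow inside essential spectrum.

\begin{thm}\label{T:index}
Let $H_0$ be self-adjoint, let $V=F^*JF$ with $J$ bounded and self-adjoint, and let $H_r=H_0+rV$. Suppose that all $H_r$, $0\le r\le1$, are $F$-Fredholm at all points of a Borel set $\Lambda$. Then $\Lambda$ has a Borel subset $\Lambda'$ of full measure with the following properties.

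{\rm(i)} For $\lambda\in\Lambda'$ the strong limit $F(H_r-\lambda-i0)^{-1}F^*$ exists for all $r\in[0,1]$ except finitely many points $r_j\in(0,1)$. The form $\scal u{Ju}$ is definite on the finite-dimensional resonance space $\Upsilon_j$ of each $r_j$.

{\rm(ii)} For $\lambda\in\Lambda'$ the spectral flow exists, and $\sfl(\lambda)=\sum_j\sign(J|_{\Upsilon_j})$, the sum of the signatures of these forms.

{\rm(iii)} $\Lambda'$ is an increasing union of Borel sets $\Lambda_n$ with $\int_0^1\|FE^{(s)}_{\Lambda_n}(H_r)\|_2^2\,dr<\infty$, and for Borel $\Delta\subset\Lambda_n$
\begin{equation}\label{main}
\int_0^1\Tr\big(E^{(s)}_\Delta(H_r)\,V\,E^{(s)}_\Delta(H_r)\big)\,dr=\int_\Delta\sfl(\lambda)\,d\lambda.
\end{equation}
If $J=1$, then \eqref{main} holds for all Borel $\Delta\subset\Lambda$.
\end{thm}

The spaces $\Upsilon_j$ are defined in Section \ref{S:crossing}. In the setting of \cite{Az2} they are the solution spaces of the homogeneous Lippmann--Schwinger equation, and the sum in (ii) is the total resonance index. For $J=1$ the hypothesis is the natural one: it holds at $\lambda$ as soon as the spectral flow through $\lambda$ exists along a segment containing $[0,1]$ in its interior.

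\begin{cor}\label{C:trace}
If $F(H_0-z)^{-1}F^*$ is compact and has a norm limit at $\lambda+i0$, then every $H_r$ is $F$-Fredholm at $\lambda$. If $V$ is any self-adjoint trace class operator, then the spectral flow exists and equals $\xi^{(s)}(\lambda)$ for a.e.\ $\lambda\in\R$. Moreover, for a.e.\ $\lambda$ outside an essential support of the absolutely continuous spectrum of $H_0$, the operator $E_\lambda(H_0)-E_\lambda(H_1)$ is then compact and
$\xi(\lambda)=\ind(E_\lambda(H_0),E_\lambda(H_1))$.
\end{cor}

For non-negative perturbations, integrality holds even where the Fredholm condition fails.

\begin{thm}\label{T:proj}
Let $H_0$ be self-adjoint and $H_r=H_0+rF^*F$. There is a measurable family of orthogonal projections $\Pi_\lambda$ on $\cK$ such that, for bounded Borel sets $\Delta$,
$$\int_0^1FE^{(s)}_\Delta(H_r)F^*\,dr=\int_\Delta\Pi_\lambda\,d\lambda .$$
Thus \eqref{xis} has the density $\xi^{(s)}(\lambda)=\rank\Pi_\lambda\in\{0,1,\dots,\infty\}$. The same holds for the pure point and the singular continuous parts separately, and
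$\xi^{(pp)}(\lambda)=\sum_{0\le r\le1}\dim\ker(H_r-\lambda)$ for a.e.\ $\lambda$.
\end{thm}

The last formula is one of the conjectures in the final section of \cite{Az2}.

Section \ref{S:two} contains the two basic estimates. Sections \ref{S:crossing}--\ref{S:index} prove Theorems \ref{T:LAP} and \ref{T:index}. Section \ref{S:wave} proves Theorem \ref{T:wave} and uses only the preliminaries and Lemma \ref{L:sector}. Section \ref{S:proj} proves Theorem \ref{T:proj} and uses only the preliminaries.

\section{Preliminaries}
Scalar products are linear in the second argument, and $A[g]=\scal g{Ag}$. Integrals of operators are weak integrals. By $s_{N+1}(A)$ we denote the distance from $A$ to the operators of rank at most $N$. It equals the infimum of the norms of the restrictions of $A$ to subspaces of codimension at most $N$. The letter $c$ denotes positive constants.

\subsection{Pairs of projections}
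The index vanishes if $\|P-P'\|<1$. It is constant along norm continuous families of Fredholm pairs. If three projections have mutual essential distances less than $1/2$, then $\ind(P,P'')=\ind(P,P')+\ind(P',P'')$. See \cite{ASS,Ph}. The last property makes (\ref{sf}) independent of the fine partition.

\subsection{Sandwiched resolvents}
For a bounded operator $B$ on $\cK$ with $\Im B\le0$, and for $\Im z>0$, let
$$H(B)=H_0+F^*BF,\qquad T_z(B)=F(H(B)-z)^{-1}F^*.$$
Then $\|T_z(B)\|\le\|F\|^2/\Im z$. The resolvent identity gives
\begin{equation}\label{res}
T_z(B')=YT_z(B),\qquad Y=\big(1+T_z(B)(B'-B)\big)^{-1},
\end{equation}
and, if $B$ and $B'$ are self-adjoint,
\begin{equation}\label{im}
\Im T_z(B')=Y\,\Im T_z(B)\,Y^*.
\end{equation}
For other $B'$ we use (\ref{res}) as a definition whenever $Y$ exists. If $B=B^*$, $\Im K\le0$, $\psi=(H(B+K)-z)^{-1}F^*g$ and $u=F\psi=T_z(B+K)g$, then
\begin{equation}\label{diss}
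\Im\scal{g-Ku}u=\Im z\,\|\psi\|^2\ge0.
\end{equation}
In particular $\|T_z(B-i\delta)\|\le1/\delta$.

Let $\Gamma_\lambda=\{x+iy: y>0,\ |x-\lambda|\le y\}$. The notation $z\to\lambda$ always means $z\in\Gamma_\lambda$. We call $B$ \emph{regular at $\lambda$} if $T_z(B)$ and $T_z(B)^*$ converge strongly as $z\to\lambda$, and we denote the limit by $T_\lambda(B)$. In that case $T_z(B)$ is bounded on $\Gamma_\lambda$.

By (\ref{res}), if $B$ is regular then so is $B'$ in each of two cases:
\begin{itemize}
\item[(R1)] $\limsup_{z\to\lambda}\|T_z(B)(B'-B)\|<1$;
\item[(R2)] $B'-B$ has finite rank and $1+T_\lambda(B)(B'-B)$ is injective.
\end{itemize}
In the first case one uses the Neumann series. In the second, $T_z(B)(B'-B)$ converges in norm. By (R1), regularity is an open condition, with locally uniform bounds.

\subsection{Boundary values}
Let $Z\subset\R$ be compact, of diameter less than $h$. The \emph{sawtooth domain} $\{x+iy:\operatorname{dist}(x,Z)<y<h\}$ is a Lipschitz Jordan domain contained in $\bigcup_{\lambda\in Z}\Gamma_\lambda$. Its conformal map onto the disc preserves boundary null sets. For a.e.\ $\lambda\in Z$ it turns the approach $z\to\lambda$ into a non-tangential approach \cite[Chapters 3, 6]{Po}. So the following classical facts can be used on $Z$.

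Hilbert space valued $H^2$ functions converge in norm a.e. Bounded holomorphic operator functions and their adjoints converge strongly a.e. Positive harmonic functions have finite limits a.e. A bounded holomorphic function with limit zero on a set of positive measure vanishes identically (Privalov's theorem).

If a measurable condition holds on $\Gamma_\lambda$ near each point $\lambda$ of a set, with constants depending on $\lambda$, then the set is covered, up to a null set, by countably many compact sets $Z$ such that the condition holds uniformly on a sawtooth domain over each $Z$.

\section{Spectral projections and the sandwiched resolvent}\label{S:two}
In this section and the next, $\lambda$ is fixed.

\subsection{A Fredholm pair gives a sector}

\begin{lemma}\label{L:sector}
Let $H_1=H_0+F^*F$ and $M(z)=1+F(H_0-z)^{-1}F^*$. Suppose that $E_\lambda(H_0),E_\lambda(H_1)$ form a Fredholm pair of index $N$. Then $0\le N\le\rank F$. There is a constant $C$ such that, for every $z\in\Gamma_\lambda$,
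\begin{equation}\label{sector}
\Re M(z)[g]+C\,\Im M(z)[g]\ge0
\end{equation}
for all $g$ in a subspace, depending on $z$, of codimension at most $N$.
\end{lemma}

\begin{proof}
Take $\lambda=0$ and put $P_j=E_0(H_j)$. Let $a_j$ be the form of $H_j$ on the common domain $\cH_{1/2}$ of $|H_0|^{1/2}$ and $|H_1|^{1/2}$. Thus $a_1[\psi]=a_0[\psi]+\|F\psi\|^2$.

(A) The operator $P_0-P_1$ maps $\cH$ into $\cH_{1/2}$. Indeed, $1-2\chi_{(-\infty,0)}(x)-\frac2\pi\arctan x=O((1+|x|)^{-1})$, and
$$\arctan H_1-\arctan H_0=\int_1^\infty\Re\big[(H_1-iy)^{-1}-(H_0-iy)^{-1}\big]\,dy .$$
By the resolvent identity the integrand is $O(y^{-3/2})$ as an operator from $\cH$ to $\cH_{1/2}$.

(B) The two intersections in the definition of the index are eigenspaces of $P_0-P_1$ with eigenvalues $\pm1$, so they lie in $\cH_{1/2}$. A non-zero $\psi\in\ker P_0\cap\ran P_1$ would satisfy $a_1[\psi]<0\le a_0[\psi]$, which is impossible. A non-zero $\psi\in\ran P_0\cap\ker P_1$ satisfies $a_0[\psi]<0\le a_1[\psi]$, so $F\psi\ne0$. Hence $N=\dim(\ran P_0\cap\ker P_1)\le\rank F$.

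The number $-1$ is neither an eigenvalue of $P_0-P_1$ nor in its essential spectrum. So $P_0-P_1\ge-1+c$, and $\|P_0l\|^2\ge c\|l\|^2$ for $l\in\ran P_1$. Consequently $\mathcal L=\ker P_0+\ran P_1$ is closed and has codimension $N$. In the decomposition $\psi=k+l$ of $\psi\in\mathcal L$, with $k\in\ker P_0$ and $l\in\ran P_1$, we have $\|k-l\|\le c\|\psi\|$.

(C) Let $z\in\Gamma_0$ and $\psi=(H_0-z)^{-1}F^*g$. The condition $\psi\in\mathcal L$ defines a subspace of vectors $g$ of codimension at most $N$. For such $g$ write $\psi=k+l$. By (A), $l=P_0\psi-(P_0-P_1)l$ lies in $\cH_{1/2}$, and so does $k$. Since $a_0[k]\ge0$ and $a_1[l]\le0$,
$$\|Fl\|^2\le a_0[k]-a_0[l]=\Re a_0(k-l,\psi)=\Re\scal{Fk-Fl}g+\Re\big(z\scal{k-l}\psi\big).$$
The last term is at most $C\,\Im z\,\|\psi\|^2=C\,\Im M(z)[g]$. Therefore
$$\Re M(z)[g]=\|g\|^2+\Re\scal g{Fk-Fl}+2\Re\scal g{Fl}\ge\|g+Fl\|^2-C\,\Im M(z)[g].\qedhere$$
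\end{proof}

\begin{cor}\label{C:sN}
Let $B=B^*$. If $E_\lambda(H(B-\varepsilon)),E_\lambda(H(B+\varepsilon))$ form a Fredholm pair of index $N$, then $s_{N+1}(T_z(B))$ is bounded on $\Gamma_\lambda$.
\end{cor}

\begin{proof}
Apply the lemma to $H(B-\varepsilon)$ with the rigging $\sqrt{2\varepsilon}F$. The sector $\{w:\Im w\ge0,\ \Re w+C\Im w\ge0\}$ has positive distance from $-1$. Hence $\|(1+M(z))g\|\ge c\|g\|$ on a subspace of codimension at most $N$. It remains to note that $2\varepsilon T_z(B)=2-4(1+M(z))^{-1}$, by (\ref{res}).
\end{proof}

\subsection{The converse estimate}
For $B=B^*$ put $P(B)=E_\lambda(H(B))$ and
\begin{align*}
a(B)&=\sup_{y>0}\|\Im T_{\lambda+iy}(B)\|,\\
b(B)&=\limsup_{y\to0^+}\|\Im T_{\lambda+iy}(B)\|+\sup_{y>0}\|\Im T_{\lambda+iy}(B)\|_\ess .
\end{align*}
The factorization through Hankel operators in the next proof is taken from \cite{Pu1}.

\begin{lemma}\label{L:Hankel}
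If $a(B)$ and $a(B')$ are finite, then
\begin{align*}
\|P(B)-P(B')\|&\le2\pi\sqrt{a(B)a(B')}\,\|B-B'\|,\\
\|P(B)-P(B')\|_\ess&\le2\pi\sqrt{b(B)b(B')}\,\|B-B'\|.
\end{align*}
\end{lemma}

\begin{proof}
Let $A=H(B)-\lambda$ and $(L\psi)(t)=Fe^{-t|A|}\psi$ for $t>0$. Since $e^{-|x|}\le(1+x^2)^{-1}$,
\begin{equation}\label{ker}
0\le Fe^{-t|A|}F^*\le t^{-1}\Im T_{\lambda+i/t}(B).
\end{equation}
The operator $LL^*$ has the kernel $Fe^{-(t+t')|A|}F^*$, and the kernel $(t+t')^{-1}$ defines an operator of norm $\pi$ on $L^2(0,\infty)$. Restricting first to finite time intervals, we find that $L\colon\cH\to L^2((0,\infty);\cK)$ is bounded and $\|L\|^2\le\pi a(B)$.

To estimate the essential norm, split $L^*L=\int_0^\infty e^{-t|A|}F^*Fe^{-t|A|}\,dt$ at $t_0<t_1$. The first part has norm at most $t_0\|F\|^2$. The last part has norm at most $\pi\sup_{y<1/t_1}\|\Im T_{\lambda+iy}(B)\|$, by the preceding argument. The middle part is a norm convergent integral. Apply the same argument to its image in a faithful representation of the Calkin algebra, with $|F|$ in place of $F$. By (\ref{ker}), its essential norm is at most $\pi\sup_y\|\Im T_{\lambda+iy}(B)\|_\ess$. Letting $t_0\to0$ and $t_1\to\infty$ gives $\|L\|_\ess^2\le\pi b(B)$.

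Let primes refer to $B'$. Integrating the derivative of $e^{-t|A'|}(1-P')Pe^{-t|A|}$ over $(0,\infty)$ gives
$$(1-P')P=(1-P')L'^*(B'-B)LP.$$
The same holds with $B$ and $B'$ interchanged. Since $P-P'=(1-P')P-P'(1-P)$, both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LAP}{\rm(i)}]
If the distance between the projections is less than $1$, apply Corollary \ref{C:sN} with $N=0$. Conversely, take $H_0=H$. If $T_{\lambda+iy}$ is bounded, then $a(\pm\varepsilon)$ stays bounded as $\varepsilon\to0$, by (\ref{res}). By Lemma \ref{L:Hankel} the distance is $O(\varepsilon)$.
\end{proof}

\section{The index at a resonance point}\label{S:crossing}
We call $B=B^*$ \emph{semi-regular at $\lambda$} if $B+K$ is regular for some finite rank $K$ with $\Im K\le0$. Its \emph{resonance space} is
$$\Upsilon=\ker\big(1+T_\lambda(B')(B-B')\big),$$
where $B'$ is regular. By (\ref{res}) it does not depend on $B'$. Taking $B'=B+K$ shows that it is finite-dimensional. Let $Q$ be the orthogonal projection onto $\Upsilon$.

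\begin{lemma}\label{L:Q}
If $B$ is semi-regular, then $B+Q$ is regular, and $T=T_\lambda(B+Q)$ satisfies $TQ=QT=Q$.
\end{lemma}

\begin{proof}
Let $T'=T_\lambda(B+K)$, so that $\Upsilon=T'\ker(1-KT')$. By (\ref{diss}), the quadratic form $\Im\scal{(1-KT')g}{T'g}$ is non-negative. It vanishes on $\ker(1-KT')$. The Cauchy--Schwarz inequality for this form gives $\ran(1-KT')\perp\Upsilon$.

Suppose that $(1-KT')g+QT'g=0$. The two terms are orthogonal, so both vanish. Then $T'g\in\Upsilon$ and $QT'g=0$, whence $T'g=0$ and $g=KT'g=0$. Thus $1+(Q-K)T'$ is injective, and hence so is $1+T'(Q-K)$. By (R2), $B+Q$ is regular.

For $u\in\Upsilon$ we have $(1+T'(Q-K))u=T'u$, that is, $Tu=u$. Since $\Im T\ge0$, also $T^*u=u$.
\end{proof}

For small self-adjoint $X$ put $T_z^X=T_z(B+Q+X)$, and let $D_z(X)=Q-QT_z^XQ$, regarded as an operator on $\Upsilon$. From (\ref{res}),
\begin{equation}\label{Krein}
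\begin{gathered}
T_z(B+X)=Y_zT_z^X,\qquad Y_z=1+T_z^XQD_z(X)^{-1}Q,\\
QT_z(B+X)Q=D_z(X)^{-1}-Q .
\end{gathered}
\end{equation}
Lemma \ref{L:Q} gives $Q\,\Im T=0$. Together with (\ref{res}) and (\ref{im}), this yields
\begin{equation}\label{exp}
D_\lambda(X)=QXQ+O(\|X\|^2),\qquad Q\,\Im T_\lambda^X\,Q=O(\|X\|^2).
\end{equation}
In particular $D_z(0)\to0$, so $B$ is regular if and only if $\Upsilon=\{0\}$.

The next statement extends the crossing formula of Robbin and Salamon \cite{RS} into the essential spectrum.

\begin{prop}\label{P:cross}
Let $B$ be semi-regular at $\lambda$, and let $J=J^*$ be such that $QJQ$ is positive definite on $\Upsilon$. Then for all small real $t\ne0$ the operator $B+tJ$ is regular, and $b(B+tJ)$ is bounded as $t\to0$. For small $t>0$,
$$\ind\big(P(B-tJ),P(B+tJ)\big)=\dim\Upsilon .$$
In particular, taking $J=1$, the operator $H(B)$ is $F$-Fredholm at $\lambda$.
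\end{prop}

\begin{proof}
Let $J_\theta=(1-\theta)J+\theta Q$ for $0\le\theta\le1$, and $X=tJ_\theta$. By (\ref{exp}), $\|D_\lambda(X)^{-1}\|\le c/|t|$ uniformly in $\theta$. So $B+X$ is regular, by (R2). The operators $T^X_{\lambda+iy}$ are bounded uniformly in $y$, $\theta$ and small $t$. By (\ref{im}), (\ref{Krein}) and (\ref{exp}),
$$\limsup_{z\to\lambda}\|\Im T_z(B+X)\|^{1/2}\le c+c|t|^{-1}\|Q\,\Im T^X_\lambda\,Q\|^{1/2}\le c.$$
Also $T_z(B+X)-T_z^X$ has finite rank. Hence $b(B+X)\le c$.

By Lemma \ref{L:Hankel}, for small $t>0$ the projections $P(B\mp tJ_\theta)$ form Fredholm pairs which depend on $\theta$ continuously in norm. So the index $N$ can be computed at $\theta=1$. There we use the rigging $QF$. Lemma \ref{L:sector} gives $N\le\dim\Upsilon$, and Corollary \ref{C:sN} shows that $s_{N+1}(QT_z(B)Q)$ is bounded. But $QT_z(B)Q=D_z(0)^{-1}-Q$ has $\dim\Upsilon$ singular values which tend to infinity. Thus $N=\dim\Upsilon$.
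\end{proof}

\section{Limiting absorption principle}\label{S:LAP}
Corollary \ref{C:sN} bounds $T_z$ outside $N$ directions, but these directions depend on $z$. The following lemma controls their motion. It is an elementary case of the holomorphic decompositions studied by Pisier \cite{Pi}. By $\mathcal S_2$ we denote the Hilbert--Schmidt class.

\begin{lemma}\label{L:split}
Let $\Theta$ be a bounded holomorphic operator function in the disc with $s_{N+1}(\Theta(z))\le\eta$ for all $z$, where $\eta>0$. Then $\Theta=\Theta_0+\Theta_1$, where $\|\Theta_0(z)\|\le\eta$ and $\Theta_1\in H^2(\mathcal S_2)$.
\end{lemma}

\begin{proof}
The strong boundary values also satisfy $s_{N+1}\le\eta$. So on the circle $w=(\eta^{-2}\Theta^*\Theta-1)_+$ is bounded and has rank at most $N$. Let $\Psi\in H^2(\mathcal S_2)$ be its Herglotz integral. Then $\Re\Psi\ge0$ in the disc and $\Re\Psi=w$ on the circle.

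Put $\Theta_0=\Theta(1+\Psi)^{-1}$, a bounded holomorphic function. On the circle, with $v=(1+\Psi)^{-1}u$,
$$\eta^{-2}\|\Theta v\|^2\le\scal v{(1+w)v}=\Re\scal vu\le\|u\|^2.$$
Hence $\|\Theta_0\|\le\eta$ in the disc, and $\Theta-\Theta_0=\Theta_0\Psi\in H^2(\mathcal S_2)$.
\end{proof}

Fix $J=J^*$. It is important that the exceptional sets in Propositions \ref{P:semi} and \ref{P:Sard}(b) do not depend on $r$.

\begin{prop}\label{P:semi}
For all $\lambda$ outside a null set and all $r\in\R$, if $H(rJ)$ is $F$-Fredholm at $\lambda$, then $rJ$ is semi-regular at $\lambda$.
\end{prop}

\begin{proof}
By Corollary \ref{C:sN} there are integers $N$ and $\eta$ with $s_{N+1}(T_z(rJ))<\eta/2$ on $\Gamma_\lambda$. Let $\delta=1/(4\eta)$, choose a rational $\rho$ with $|\rho-r|\,\|J\|\le\delta$, and put $B_1=\rho J-i\delta$. Then $\|B_1-rJ\|\le1/(2\eta)$. The identity
$$T_z(B_1)\big(1+(B_1-rJ)T_z(rJ)\big)=T_z(rJ)$$
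shows that
\begin{equation}\label{count}
s_{N+1}(T_z(B_1))\le\eta\quad\text{for all }z\in\Gamma_\lambda .
\end{equation}

There are countably many triples $(N,\eta,\rho)$. For each of them, (\ref{count}) defines a closed set of points $\lambda$, and $\|T_z(B_1)\|\le1/\delta$ in the whole half-plane. Apply Lemma \ref{L:split} on sawtooth domains over this set. At a.e.\ point of the set, $B_1$ is regular, and $T_z(B_1)$ is the sum of a term of norm at most $\eta$ and a term which converges in $\mathcal S_2$.

At such a point there is a finite rank orthogonal projection $G$ with
$$\limsup_{z\to\lambda}\|T_z(B_1)(1-G)\|<2\eta.$$
By (R1), the operator $B'=B_1+(1-G)(rJ-B_1)(1-G)$ is regular. The difference $K=B'-rJ$ has finite rank, and $\Im K=-\delta G$.
\end{proof}

The next proposition plays the part of Sard's theorem. Its first step is close to the study of coupling resonances near the real axis in \cite{Az3}.

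\begin{prop}\label{P:Sard}
{\rm(a)} For fixed $r$ and a.e.\ $\lambda$, if $rJ$ is semi-regular at $\lambda$, then it is regular.

{\rm(b)} For all $\lambda$ outside a null set the following holds. Let $rJ$ be semi-regular but not regular at $\lambda$. Then $QJQ$ is definite on $\Upsilon$. The function $\kappa\mapsto T_\lambda(\kappa J)$ has a simple pole at $r$ with residue
$$\Xi=Q(QJQ)^{-1}Q.$$
For $z\in\Gamma_\lambda$ near $\lambda$, the poles of $\kappa\mapsto T_z(\kappa J)$ near $r$ lie in the upper half-plane if $QJQ>0$, and in the lower half-plane if $QJQ<0$.
\end{prop}

\begin{proof}
(A) Let $rJ$ be semi-regular. By (R1) we can take $K$ from a fixed countable set. We can also find a disc $U\ni r$, with rational centre $\rho$ and rational radius, such that $\rho J+K$ is regular and $\|T_z(\rho J+K)\|\,\|(\kappa-\rho)J\|\le1/2$ for $z\in\Gamma_\lambda$, $\kappa\in U$. It is enough to fix $K$ and $U$ and to consider the Borel set of those $\lambda$ for which these two properties hold.

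The function
$$d_z(\kappa)=\det\big(1-T_z(\kappa J+K)K\big)$$
is bounded and holomorphic for $\kappa\in U$ and $z$ in a sawtooth domain over this set. As $z\to\lambda$ it converges to $d_\lambda(\kappa)$, locally uniformly in $\kappa$. It does not vanish for real $\kappa$ and $\Im z>0$. By Privalov's theorem, for each fixed real $\kappa\in U$ we have $d_\lambda(\kappa)\ne0$ for a.e.\ $\lambda$. With (R2) this proves (a). It also shows that $d_\lambda\not\equiv0$ for a.e.\ $\lambda$.

Fix a disc $U'\Subset U$ with rational centre and radius, and an integer $n$. Consider the set of $\lambda$ for which $d_\lambda$ has no zero on $\partial U'$ and a single zero, of order $n$, in $U'$. On suitable sawtooth domains over compact subsets of this set, $d_z$ has $n$ zeros $\kappa_1,\dots,\kappa_n$ in $U'$ and none on $\partial U'$. The elementary symmetric functions of the numbers $(\kappa_i-\kappa_j)^2$ are bounded and holomorphic in $z$, and tend to zero on the compact subset. If that subset has positive measure, they vanish identically.

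Thus, for a.e.\ $\lambda$, no real zero $r$ of $d_\lambda$ splits when $z$ moves into $\Gamma_\lambda$. The single zero of $d_z$ near $r$ is not real, so it stays in one half-plane.

(B) Suppose that this is the upper half-plane. Then
$$T_z(\kappa J)=\big(1-T_z(\kappa J+K)K\big)^{-1}T_z(\kappa J+K)$$
is holomorphic in $\kappa$ on the closed lower half of a small disc centred at $r$. Its imaginary part is non-negative on the diameter. On the semicircle the function is bounded, uniformly as $z\to\lambda$. By the minimum principle and passage to the limit, $\Im T_\lambda(\kappa J)\ge-c$ in the open half-disc.

A scalar meromorphic function with this property has at most a simple pole at $r$, with non-negative residue. Hence $T_\lambda(\kappa J)$ has at most a simple pole at $r$, with residue $\Xi\ge0$. Now use (\ref{Krein}) and (\ref{exp}) with $X=(\kappa-r)J$ and real $\kappa\to r$. The last identity in (\ref{Krein}) gives $Q\Xi Q\cdot QJQ=Q$, so $QJQ$ is positive definite. The first identity then gives $\Xi=Q(QJQ)^{-1}Q$. The case of the lower half-plane is the same, with $\Xi\le0$.
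\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LAP}{\rm(ii)}]
If the strong limit exists, then $T_{\lambda+iy}$ is bounded and part (i) applies. The converse follows from Propositions \ref{P:semi} and \ref{P:Sard}(a), with $H_0=H$ and $r=0$.
\end{proof}

\section{Spectral flow as singular spectral shift function}\label{S:index}

We shall use the spectral averaging inequality (see \cite{CH}):\begin{equation}\label{avg}
\int_\R\scal{F^*g}{E_\Delta(H_0+rF^*F)F^*g}\,dr\le|\Delta|\,\|g\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:index}]
Obtain $\Lambda'$ by removing from $\Lambda$ a Borel null set which contains the exceptional sets of Propositions \ref{P:semi} and \ref{P:Sard}(b), and those of Proposition \ref{P:Sard}(a) for $r=0,1$. Let $\lambda\in\Lambda'$.

Every $rJ$, $0\le r\le1$, is semi-regular, and Proposition \ref{P:cross} applies to it with the direction $J$ or $-J$. By compactness there are only finitely many non-regular points $r_j$, and $b(rJ)$ is bounded on their complement. This proves (i).

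By Lemma \ref{L:Hankel}, on this complement the map $r\mapsto E_\lambda(H_r)$ is Lipschitz in the essential norm and continuous in the operator norm. So the spectral flow exists. Choose a partition in which $r_j-t$ and $r_j+t$ are consecutive points, with $t$ small, and in which all other consecutive projections are at distance less than $1$. Proposition \ref{P:cross} now gives (ii).

For (iii), consider $\int_0^1T_{\lambda+iy}(rJ)\,dr$ with small $y$. By Proposition \ref{P:Sard}(b), near each $r_j$ the contour can be replaced by a fixed small semicircle. We take the lower one if the residue $\Xi_j$ is non-negative, and the upper one otherwise. On the new contour the integrand converges boundedly and strongly as $y\to0^+$. In the limit, shrink the semicircles. Each contributes $i\pi|\Xi_j|$, and therefore
\begin{equation}\label{Poisson}
\lim_{y\to0^+}\frac1\pi\int_0^1\Im T_{\lambda+iy}(rJ)\,dr=\sum_j|\Xi_j|+\frac1\pi\int_0^1\Im T_\lambda(rJ)\,dr .
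\end{equation}
The last integrand is bounded, because the residues are self-adjoint.

Under the limit sign in (\ref{Poisson}) stands the Poisson integral of the measure $\Delta\mapsto\int_0^1FE_\Delta(H_r)F^*\,dr$. The limit is finite at every point of $\Lambda'$. Hence this measure is absolutely continuous on $\Lambda'$, with density (\ref{Poisson}).

For each $r$, the measure $FE^{(a)}_\Delta(H_r)F^*$ has density $\pi^{-1}\Im T_\lambda(rJ)$ on $\Lambda'$. Subtracting, and using Fubini's theorem, we obtain
$$\int_0^1FE^{(s)}_\Delta(H_r)F^*\,dr=\int_\Delta\sum_j|\Xi_j(\lambda)|\,d\lambda,\qquad\Delta\subset\Lambda'.$$
The integrand on the right is measurable, by (\ref{Poisson}). Let $\Lambda_n$ be the part of $\Lambda'\cap[-n,n]$ where its trace is at most $n$. Taking traces gives the Hilbert--Schmidt bound in (iii). Multiplying by $J$ and taking traces gives (\ref{main}), since $\Tr(J|\Xi_j|)=\sign(J|_{\Upsilon_j})$.

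If $J=1$, null sets contribute nothing, by (\ref{avg}). The last assertion follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:trace}]
By Lindel\"of's theorem for the bounded function $(T_z(0)+i)^{-1}$, the norm limit is also attained within $\Gamma_\lambda$. Since $T_\lambda(0)$ is compact, (R1) shows that $(1-G)rJ(1-G)$ is regular for a suitable finite rank projection $G$. So $rJ$ is semi-regular, and $H_r$ is $F$-Fredholm by Proposition \ref{P:cross}.

For trace class $V$ take $F=|V|^{1/2}$. The norm limit exists for a.e.\ $\lambda$ \cite{BE,Ya}, so Theorem \ref{T:index} gives $\sfl=\xi^{(s)}$ a.e.

At a.e.\ $\lambda$ outside the essential support we have $\Im T_\lambda(0)=0$. By (\ref{im}), $b(rJ)=0$ for all regular $r$. By Lemma \ref{L:Hankel} all the projections in (\ref{sf}) differ by compact operators, so the sum equals $\ind(E_\lambda(H_0),E_\lambda(H_1))$. On this set the absolutely continuous parts do not contribute to the Birman--Solomyak formula, and hence $\xi=\xi^{(s)}$ a.e.\ there.
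\end{proof}

\section{Wave operators}\label{S:wave}
The hypothesis of Theorem \ref{T:wave} gives no norm bound for the sandwiched resolvents of $H_0$ and $H_1$ themselves. We work directly with the sector (\ref{sector}).

\subsection{Sectorial functions}
The following lemma replaces the existence of strong boundary values. Its first step is the argument of Helson and Szeg\H o \cite{HS}.

\begin{lemma}\label{L:approx}
Let $A(z)$ be a holomorphic function in the disc whose values are invertible operators with $\pm\Re A(z)\le C\,\Im A(z)$, where $C>0$. Put
$$p_z=\Im A(z),\qquad q_z=-\Im A(z)^{-1}.$$
Then $q_z[A(z)g]=p_z[g]$ and
\begin{equation}\label{dual}
|\scal wg|\le(C+1)\,q_z[w]^{1/2}p_z[g]^{1/2}.
\end{equation}
For each $g$ there is a countable set $\cD_g\subset\cK$ such that, for a.e.\ boundary point $\zeta$ and non-tangential approach,
$$\inf_{w\in\cD_g}\ \limsup_{z\to\zeta}\ q_z[A(z)g-w]=0 .$$
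\end{lemma}

\begin{proof}
Let $S=A^{-1}$. The first identity is immediate. Also $\pm\Re S\le Cq$, so $|\scal u{Sv}|\le(C+1)q[u]^{1/2}q[v]^{1/2}$. Taking $v=Ag$ gives (\ref{dual}).

For a holomorphic $\cK$-valued function $h$, let $\|h\|_\rho^2$ be the mean of $q_z[h(z)]$ over $|z|=\rho$. Let $\pi_nh$ be the Taylor polynomial of $h$ of degree $n$. The function $S(h-\pi_nh)$ contains only powers greater than $n$. Hence $\scal{\pi_nh}{S\pi_nh}$ and $\scal{\pi_nh}{Sh}$ have the same mean, and it follows that
$$\|\pi_nh\|_\rho\le(C+1)\|h\|_\rho .$$

On polynomials, $\|h\|_*=\lim_{\rho\to1}\|h\|_\rho$ exists and is a Hilbert seminorm. For $x(z)=A(z)g$ we have $\|x\|_\rho^2=p_0[g]$, since $p_z$ is harmonic. So the sequence $\pi_nx$ is bounded in $\|\cdot\|_*$. By weak compactness and Mazur's lemma there are polynomials $x_n\in\operatorname{conv}\{\pi_kx:k\ge n\}$ with $\|x_{n+1}-x_n\|_*\le4^{-n}$. They converge to $x$ at every point of the disc.

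Next let $h$ be a polynomial and $|z|<\rho$. Let $\omega$ be the harmonic measure of the circle of radius $\rho$ at $z$, and $v=S(z)h(z)$. By (\ref{dual}) and harmonicity of $p$,
$$q_z[h(z)]\le|\scal{h(z)}v|\le\int|\scal hv|\,d\omega\le(C+1)\Big(\int q[h]\,d\omega\Big)^{1/2}p_z[v]^{1/2}.$$
Since $p_z[v]=q_z[h(z)]$, this gives $q_z[h(z)]\le(C+1)^2\int q[h]\,d\omega$. Let $\rho\to1$ along a subsequence. We find that $q_z[h(z)]$ has a non-negative harmonic majorant whose value at $0$ is $(C+1)^2\|h\|_*^2$.

Let $u_n$ be this majorant for $h=x_{n+1}-x_n$. Then $u=\sum4^nu_n$ is harmonic, and
$$q_z[x(z)-x_n(z)]^{1/2}\le2^{1-n}u(z)^{1/2}.$$
For a.e.\ $\zeta$ the function $u$ has a finite limit, and so does $q_z[v]$ for every Taylor coefficient $v$ of $x$. Take for $\cD_g$ the span of these coefficients over $\mathbb Q+i\mathbb Q$. The assertion follows by choosing $n$ large and then approximating the coefficients of the linear combination $x_n(\zeta)$ by rational ones.
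\end{proof}

\subsection{Proof of Theorem \ref{T:wave}}
Let $F=V^{1/2}$, $R_j(z)=(H_j-z)^{-1}$ and $M(z)=1+FR_0(z)F^*$. Then
\begin{equation}\label{M}
M(z)^{-1}=1-FR_1(z)F^*,\qquad R_0(z)F^*g=R_1(z)F^*M(z)g .
\end{equation}
Fix a countable dense set $\cD\subset\cK$ which is a vector space over $\mathbb Q+i\mathbb Q$. It suffices to prove the theorem on each of countably many sets which cover $\Lambda$ up to a null set.

\smallskip\emph{Step 1: removal of the exceptional directions.}
For a.e.\ $\lambda\in\Lambda$ the limits $m(g,g')=\scal g{M(\lambda+i0)g'}$ exist for all $g,g'$ in the complex span of $\cD$. Write $m=m_1+im_2$ with Hermitian forms $m_1$ and $m_2\ge0$. By Lemma \ref{L:sector}, a subspace on which $\mu=m_1+Cm_2$ is negative definite has dimension at most $N$.

Choose such a subspace $\cN$ of maximal dimension. After a small change we may assume that it is spanned by elements of $\cD$. By maximality, $\mu\ge0$ on the $\mu$-orthogonal complement of $\cN$.

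Suppose that $m(v,x)=0$ for all $v\in\cN$. Then $\mu(v,x)=(C-i)m_2(v,x)$ for these $v$. Let $v$ be the $\mu$-orthogonal projection of $x$ onto $\cN$. Since $\cN$ is finite-dimensional,
$$-\mu[v]=|\mu(v,x)|\le c\,(-\mu[v])^{1/2}m_2[x]^{1/2}.$$
Hence $\mu[x]\ge\mu[v]\ge-c^2m_2[x]$. So there is $\theta<\pi$ such that $m[x]$ lies in the sector $0\le\arg\le\theta$ for all such $x$.

Let $G$ be the orthogonal projection onto $\cN$, and put $H_0'=H_0+F^*GF$ and $F'=(1-G)F$. Then $H_1=H_0'+F'^*F'$. By (\ref{M}), the function $M'$ of this new pair, acting on $\cN^\perp$, is the inverse of the compression of $M^{-1}$ to $\cN^\perp$. In other words, it is the Schur complement of the block $GMG$. The boundary value of this block is invertible, because $\mu$ is negative definite on $\cN$.

Therefore, for $g\in(1-G)\cD$, we have $M'(\lambda+i0)[g]=m[x]$, where $x\in g+\cN$ is determined by $m(\cN,x)=0$. These values lie in the sector just found.

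There are countably many possible $G$, and we may take $\theta$ rational. The wave operators for the finite rank perturbation $H_0'-H_0$ exist and are complete, by the Kato--Rosenblum theorem. By the chain rule \cite{Ya} we may replace $(H_0,F)$ by $(H_0',F')$. We drop the primes. It remains to prove the theorem on a bounded Borel set $X$ such that
\begin{equation}\label{arg}
0\le\arg M(\lambda+i0)[g]\le\theta<\pi\quad\text{for a.e. }\lambda\in X\text{ and all }g\in\cD\setminus\{0\}.
\end{equation}

\smallskip\emph{Step 2: an auxiliary pair of operators.}
Let $\omega(z)$ be the harmonic measure of $X$ in the upper half-plane. Put $\gamma=(\pi-\theta)/2$ and
$$\varphi(z)=\exp\Big(\frac\gamma\pi\int_X\frac{dt}{t-z}\Big),\qquad A(z)=\varphi(z)M(z).$$
The function $\arg A(z)[g]=\gamma\omega(z)+\arg M(z)[g]$ is bounded and harmonic. By (\ref{arg}), its boundary values lie in $[\gamma,\pi-\gamma]$ on $X$ and in $[0,\pi]$ elsewhere. Hence
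\begin{equation}\label{twist}
\gamma\omega(z)\le\arg A(z)[g]\le\pi-\gamma\omega(z).
\end{equation}
This holds first for non-zero $g\in\cD$, and then for all $g\ne0$ by continuity.

In particular $\Im A\ge0$. Also $\|A(iy)-1\|=O(1/y)$ as $y\to\infty$. The Herglotz representation and Naimark's dilation theorem provide a self-adjoint operator $\tilde H_0$ and a bounded operator $\tilde F$ such that, with $\tilde H_1=\tilde H_0+\tilde F^*\tilde F$,
$$A(z)=1+\tilde F(\tilde H_0-z)^{-1}\tilde F^*,\qquad A(z)^{-1}=1-\tilde F(\tilde H_1-z)^{-1}\tilde F^* .$$

Define $p_z$ and $q_z$ as in Lemma \ref{L:approx}. At a.e.\ $\lambda\in X$ we have $\omega(z)\to1$, and $\varphi(z)$ has a finite non-zero limit. By (\ref{twist}), wherever $\omega>1/2$ the function $A$ satisfies the inequality assumed in that lemma, and
\begin{equation}\label{dom}
\Im FR_0(z)F^*\le c\,|\varphi(z)|^{-1}p_z,\qquad\Im FR_1(z)F^*\le c\,|\varphi(z)|\,q_z .
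\end{equation}

Apply Lemma \ref{L:approx}, on countably many sawtooth domains contained in $\{\omega>1/2\}$, to $A$ and to $-A^{-1}$. After reflecting the variable, apply it also to $-A^*$ and $(A^*)^{-1}$. Enlarge $\cD$, in countably many steps, so that it contains all the resulting sets $\cD_g$ for all $g\in\cD$.

By (\ref{M}),
$$\Im z\,\|R_0(z)F^*g-R_1(z)F^*w\|^2=\big(\Im FR_1(z)F^*\big)\big[\varphi(z)^{-1}A(z)g-w\big].$$
So (\ref{dom}) and the lemma give, for all $g\in\cD$, a.e.\ $\lambda\in X$ and either sign,
\begin{equation}\label{stat}
\inf_{w\in\cD}\ \limsup_{y\to0^+}\ y\,\|R_0(\lambda\pm iy)F^*g-R_1(\lambda\pm iy)F^*w\|^2=0 .
\end{equation}
The same holds with $R_0$ and $R_1$ interchanged.

Up to a null set, $X$ is a countable union of compact sets $Z$ with the following properties:
\begin{itemize}
\item the four operators $H_j,\tilde H_j$ are absolutely continuous on $Z$;
\item $|\varphi(\lambda+i0)|^{\pm1}$ are bounded on $Z$;
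\item for each $g\in\cD$, the limits $p_\lambda[g]$ and $q_\lambda[g]$ exist and are bounded on $Z$, with bounds depending on $g$.
\end{itemize}
Fix such a set $Z$, and put $W(t)=e^{itH_1}e^{-itH_0}$.

\smallskip\emph{Step 3: $E_Z(H_1)W(t)E_Z(H_0)$ converges weakly as $t\to\pm\infty$.}
Let $\mathcal X_j$ be the closed span of the vectors $E_\Delta(\tilde H_j)\tilde F^*g$ with $\Delta\subset Z$ and $g\in\cD$. By (\ref{dom}), the map
$$E_\Delta(\tilde H_j)\tilde F^*g\mapsto E_\Delta(H_j)F^*g$$
extends to a bounded operator on $\mathcal X_j$. Its adjoint sends each $f_j\in\ran E_Z(H_j)$ to a vector $\tilde f_j\in\mathcal X_j$ with $\tilde Fe^{-is\tilde H_j}\tilde f_j=Fe^{-isH_j}f_j$ for all $s$. By Duhamel's formula,
$$\scal{f_1}{(W(t)-1)f_0}=i\int_0^t\scal{\tilde Fe^{-is\tilde H_1}\tilde f_1}{\tilde Fe^{-is\tilde H_0}\tilde f_0}\,ds .$$
Duhamel's formula for the auxiliary pair bounds the right side by $2\|\tilde f_1\|\,\|\tilde f_0\|$, for arbitrary $\tilde f_j\in\mathcal X_j$. So it suffices to prove its convergence for $\tilde f_0$ in a total subset of $\mathcal X_0$.

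The space $\mathcal X_0$ is the completion of the $\cD$-valued simple functions $g(\lambda)$ on $Z$ in the seminorm $(\pi^{-1}\int_Zp_\lambda[g(\lambda)]\,d\lambda)^{1/2}$. Let $w(\lambda)$ be another such function. By (\ref{dual}), the functional $g\mapsto\int_Z\scal wg\,d\lambda$ is represented by a vector $\tilde f_w\in\mathcal X_0$, and
$$\|\tilde f_w\|^2\le c\int_Zq_\lambda[w(\lambda)]\,d\lambda,\qquad\tilde Fe^{-is\tilde H_0}\tilde f_w=\int_Ze^{-is\lambda}w(\lambda)\,d\lambda .$$

The last expression is a finite sum of vectors $v\in\cD$ with coefficients in $L^2(ds)$. For each such $v$, the function $\scal v{\tilde Fe^{-is\tilde H_1}\tilde f_1}$ also belongs to $L^2(ds)$, because $q_\lambda[v]$ is bounded on $Z$. Thus the integral converges absolutely for $\tilde f_0=\tilde f_w$.

It remains to show that the vectors $\tilde f_w$ are total. By Lemma \ref{L:approx} and (\ref{dual}), for $g\in\cD$, a.e.\ $\lambda\in Z$ and any $\delta>0$, there is $w\in\cD$ with
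$$\Im\scal gw\ge p_\lambda[g]-\delta,\qquad q_\lambda[w]\le p_\lambda[g]+\delta.$$
Given a simple function $g(\lambda)$ of non-zero norm, choose for each $\lambda$ the first such $w$ in an enumeration of $\cD$, with $\delta$ small. Replace all but a large finite number of its values by zero. This gives a simple function $w$ with
$$\Im\int_Z\scal gw\,d\lambda\ge\frac12\int_Zp_\lambda[g]\,d\lambda,\qquad\int_Zq_\lambda[w]\,d\lambda\le2\int_Zp_\lambda[g]\,d\lambda .$$
Hence the orthogonal projection onto the closed span of the $\tilde f_w$ is bounded below on a dense subset of $\mathcal X_0$. It is therefore the identity.

\smallskip\emph{Step 4: the convergence is strong.}
We follow the usual stationary argument \cite{BE,Ya}, and consider $t\to+\infty$. Let $H$ be self-adjoint, with resolvent $R$, and absolutely continuous on a compact set $\Delta$. Then for every $f$
\begin{equation}\label{loc}
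y\int_\R\|R(\lambda+iy)E_\Delta(H)f-\chi_\Delta(\lambda)R(\lambda+iy)f\|^2\,d\lambda\to0\quad\text{as }y\to0^+.
\end{equation}
Indeed, the integral over $\R\setminus\Delta$ tends to zero because Poisson integrals of an $L^1$ function converge in $L^1$. The integral over $\Delta$ tends to zero because $\Delta$ is closed and is null for the spectral measure of $f-E_\Delta(H)f$.

Let $f=E_Z(H_0)F^*g$ with $g\in\cD$, and let $\delta>0$. By (\ref{stat}) there are finitely many disjoint compact sets $\Delta_i\subset Z$, vectors $w_i\in\cD$ and $y_0>0$ such that $\|E_{Z\setminus\bigcup\Delta_i}(H_0)F^*g\|\le\delta$ and
$$y\,\|R_0(\lambda+iy)F^*g-R_1(\lambda+iy)F^*w_i\|^2\le\delta^2\quad\text{for }\lambda\in\Delta_i,\ y<y_0.$$
Put $h=\sum_iE_{\Delta_i}(H_1)F^*w_i$. By Plancherel's theorem and (\ref{loc}),
\begin{multline*}
\limsup_{y\to0^+}\,2y\int_0^\infty e^{-2yt}\|W(t)f-h\|^2\,dt\\
=\limsup_{y\to0^+}\,\frac y\pi\int_\R\|R_0(\lambda+iy)f-R_1(\lambda+iy)h\|^2\,d\lambda\le c^2\delta^2,
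\end{multline*}
where $c$ depends only on $|Z|$.

Let $f_+$ be the weak limit of $E_Z(H_1)W(t)f$. The last estimate implies $\|f_+-h\|\le c\delta$ and $\|h\|\ge\|f\|-c\delta$. Since $\delta$ is arbitrary, $\|f_+\|=\|f\|$. Consequently $W(t)f\to f_+$ in norm.

This argument applies to every compact subset of $Z$. So $W(t)E_Z(H_0)$ converges on the smallest subspace which reduces $H_0$ and contains $\ran F^*$. On the orthogonal complement of that subspace, $W(t)=1$. The other sign in (\ref{stat}) gives the limit as $t\to-\infty$.

Finally interchange $H_0$ and $H_1$, using the adjoints of the weak limits from Step 3. We find that $W(t)^*E_Z(H_1)$ also converges strongly, with limits in $\ran E_Z(H_0)$. Thus the wave operators on $Z$ exist and are complete. \qed

\section{The singular spectral shift operator}\label{S:proj}
The proof of Theorem \ref{T:proj} uses an operator form of Aleksandrov's disintegration formula \cite{Al}. Recall that a contraction $U$ has a positive operator measure $G$ on the circle with $U^n=\int\alpha^n\,G(d\alpha)$ for $n\ge0$. On the completely non-unitary part of $U$ this measure is absolutely continuous \cite[Theorem II.6.4]{SF}. Hence the singular part of $G$ is the singular part of the spectral measure of the unitary part of $U$. In particular it is projection-valued.

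\begin{proof}[Proof of Theorem \ref{T:proj}]
Let $\Theta(z)=T_z(-i)$, $U(z)=1+2i\Theta(z)$ and $\alpha(r)=(r-i)/(r+i)$. By (\ref{diss}), $U(z)$ is a contraction. It has strong boundary values $U(\lambda)$ a.e.

The function $r\mapsto T_z(r)$ is bounded and holomorphic for $\Im r\le0$. Near $-i$ it equals $\sum_{j\ge0}(-1)^j(r+i)^j\Theta(z)^{j+1}$. Its adjoint continues from the real axis into the upper half-plane. The residue theorem gives
$$\frac1\pi\int_\R(r+i)^{-k}\,\Im T_z(r)\,dr=(-\Theta(z))^k,\qquad k\ge2.$$
The left side is the Poisson integral of a finite measure, and the right side is bounded and holomorphic. Hence, for every polynomial $\phi$ divisible by $(1-\alpha)^2$,
\begin{equation}\label{poly}
\int_\R\phi(\alpha(r))\,FE_\Delta(H_r)F^*\,dr=\int_\Delta\phi(U(\lambda))\,d\lambda .
\end{equation}

Let $G_\lambda$ be the operator measure of $U(\lambda)$, restricted to $\alpha\ne1$ and transported to the $r$-axis. For bounded $\Delta$, let $\nu(dr)$ be the difference of the measures $FE_\Delta(H_r)F^*\,dr$ and $\int_\Delta G_\lambda(dr)\,d\lambda$. It is finite, by (\ref{avg}).

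By (\ref{poly}) and its adjoint, all Fourier coefficients of $|1-\alpha|^2\nu$ except the zeroth vanish. So $\nu$ is a constant multiple of $dr$. Being finite, it is zero. Thus, as measures on the plane,
\begin{equation}\label{plane}
FE_{d\lambda}(H_r)F^*\,dr=G_\lambda(dr)\,d\lambda .
\end{equation}
Taking the parts which are singular with respect to area gives
$$FE^{(s)}_{d\lambda}(H_r)F^*\,dr=G^{(s)}_\lambda(dr)\,d\lambda.$$
So $\Pi_\lambda=G^{(s)}_\lambda([0,1])$ is the required projection.

The set $\mathcal P=\{(r,\lambda):FE_{\{\lambda\}}(H_r)\ne0\}$ is Borel, because $FE_{\{\lambda\}}(H_r)F^*$ is the strong limit of $-iyT_{\lambda+iy}(r)$. Restricting the last identity to $\mathcal P$ and to its complement proves the assertion for the pure point and singular continuous parts.

Multiply the identity $(1+(r+i)\Theta(z))T_z(r)=\Theta(z)$, where $z=\lambda+iy$, by $-iy$ and let $y\to0^+$. Whenever $U(\lambda)$ exists, we find that $U(\lambda)=\alpha(r)$ on $F\ker(H_r-\lambda)$. Thus $G_\lambda(\{r\})\ne0$ for all $(r,\lambda)\in\mathcal P$, and for each such $\lambda$ there are only countably many such $r$.

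Let $\tau$ be the sum of the diagonal entries of (\ref{plane}) in an orthonormal basis, taken with weights $2^{-n}$. Compute the matrix of densities of (\ref{plane}) with respect to $\tau$ from each of the two sides. This shows that $FE_{\{\lambda\}}(H_r)F^*$ is a positive multiple of $G_\lambda(\{r\})$ for $\tau$-a.e.\ point of $\mathcal P$. By the previous paragraph, this holds for a.e.\ $\lambda$ and all $r$ with $(r,\lambda)\in\mathcal P$.

Finally, $F$ is injective on $\ker(H_r-\lambda)$ unless $\lambda$ is an eigenvalue of $H_0$. Summing the ranks gives the formula for $\xi^{(pp)}$.
\end{proof}

\section{Open problems}
\subsection{Perturbations of both signs}
Theorem \ref{T:proj} needs $V\geq0$, while Theorem \ref{T:index} needs the Fredholm condition. Suppose only that $\int_0^1\|FE^{(s)}_\Delta(H_r)\|_2^2\,dr<\infty$. Does the measure (\ref{xis}) have an integer-valued density on $\Delta$ for every bounded self-adjoint $J$?

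\subsection{Unbounded perturbations}
The operator $H_0$ is arbitrary in this paper, but $V$ is bounded. Does Theorem \ref{T:wave} hold for all semibounded operators such that $H_0\le H_1$ in the sense of forms?

\end{document}
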